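\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,latexsym,amsthm,cite}

\makeatletter
\renewcommand{\@seccntformat}[1]{{\csname the#1\endcsname}.\hspace{.5em}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\pf}{\noindent{\it Proof.} }
\renewcommand{\qed}{\hfill$\Box$\medskip}
\def\Q{\mathbb Q}
\def\Qb{\overline{\mathbb Q}}
\def\K{\mathbb K}
\def\N{\mathcal N}
\def\W{\mathcal W}
\def\bS{\mathbf S}
\def\bU{\mathbf U}
\def\bc{\mathbf c}
\def\bp{\mathbf p}
\def\bl{\boldsymbol\ell}
\def\ba{\boldsymbol\alpha}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Lifting and independence theorems for\\[4pt] $q$-supercongruences of Rodriguez-Villegas type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
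\end{center}

\vskip 0.7cm \noindent{\small{\bf Abstract.}}
We prove a converse to the known constructions of $q$-supercongruences. Consider truncated $q$-hypergeometric sums, single or multiple, which contain a parameter $X$ and satisfy a $q$-difference system modulo $\Phi_n(q)^r$. Let $x(q)\neq0$ be a regular point of the system that is not a root of unity times a power of $q$. We show that every polynomial congruence between the values at $x(q)$ is, for large $n$, the specialization of a congruence in which $X$ is free. For example, for any such rational function $x(q)$, no nontrivial polynomial congruence modulo $\Phi_n(q)$ holds for infinitely many $n$ prime to $6$ between the eight sums
$$
\sum_{k=0}^{n-1}\frac{(q;q^m)_k(q^{m-1};q^m)_k}{(q^m;q^m)_k^2}\,q^{mjk}x(q)^k
\qquad(m=2,3,4,6;\ j=0,1),
$$
even if closed forms are allowed as coefficients. We also show that an irreducible system has linear congruences at only finitely many arguments, up to shifts. Some open problems are given at the end.

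\section{Introduction}

Rodriguez-Villegas \cite{RV} observed that truncations of the hypergeometric series attached to certain Calabi-Yau families satisfy congruences modulo unexpectedly high powers of a prime. His four examples coming from elliptic curves were established by Mortenson \cite{Mortenson}, and his fourteen examples coming from threefolds by Long, Tu, Yui and Zudilin \cite{LTYZ}. The first four read as follows.

\begin{thm}[Rodriguez-Villegas-Mortenson]\label{thm:RV}
Let $p\geqslant5$ be a prime and let $(m,e)$ be one of $(2,1)$, $(3,3)$, $(4,2)$, $(6,1)$. Then
$$
\sum_{k=0}^{p-1}\frac{(\frac1m)_k(1-\frac1m)_k}{k!^2}\equiv\left(\frac{-e}{p}\right)\pmod{p^2}.
$$
\end{thm}

Write $(a;q)_k=(1-a)(1-aq)\cdots(1-aq^{k-1})$, and let $\Phi_n(q)$ be the $n$-th {\it cyclotomic polynomial}. Guo and Zeng found a $q$-analogue of the case $m=2$ which contains a free variable.

\begin{thm}[Guo and Zeng \cite{GZ}]\label{thm:GZ}
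For every odd prime $p$,
$$
\sum_{k=0}^{p-1}\frac{(q;q^2)_k^2}{(q^2;q^2)_k^2}X^k
\equiv\left(\frac{-1}{p}\right)q^{\frac{1-p^2}{4}}
\sum_{k=0}^{p-1}\frac{(q;q^2)_k^2}{(q^2;q^2)_k^2}q^{2k}(X;q^2)_k\pmod{\Phi_p(q)^2}.
$$
\end{thm}

At $X=1$ the right-hand side is a closed form. The corresponding conjectures in \cite{GZ} for $m=3,4,6$ were proved by Guo, Pan and Zhang \cite{GPZ}. Guo and Zudilin \cite{GuoZud} then introduced the ``$q$-microscope'', which derives congruences from identities for nonterminating series and from the insertion of extra parameters. It has produced many $q$-supercongruences (see, for instance, \cite{GS}).

These methods construct congruences, but they do not say which congruences exist. In the known examples a parameter is typically either free or a root of unity times a power of $q$. The classical theory looks different, because complex multiplication gives congruences at isolated arguments. For instance, the argument $1/2$ yields
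\begin{align}
\sum_{k=0}^{p-1}\frac{{2k\choose k}^2}{32^k}\equiv0\pmod{p^2}\quad\text{for}\quad p\equiv3\pmod4 \label{eq:32}
\end{align}
(see \cite{SunZH}). The $q$-analogue of \eqref{eq:32} in \cite{GZ} is not a value of the sum in Theorem~\ref{thm:GZ}; it has a different summand.

In this paper we show that this pattern is forced. If a $q$-supercongruence holds at any other regular value of a parameter, then it extends to one in which that parameter is free (Theorem~\ref{thm:main}). For truncated power series it comes from an identity between the nonterminating series (Corollary~\ref{cor:series}). This is a converse of the $q$-microscope. It follows that the $q$-analogues of the four and the fourteen sums of Rodriguez-Villegas are algebraically independent at all such arguments (Theorem~\ref{thm:indep}). For the remaining arguments we prove a finiteness theorem (Theorem~\ref{thm:finite}).

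Theorem~\ref{thm:main} has the form of Beukers' refinement \cite{Beukers} of the Siegel-Shidlovskii theorem, and we know of no earlier result of this kind for congruences. Adamczewski, Bell, Delaygue and Jouhet \cite{ABDJ} used congruences modulo $\Phi_n(q)$ to prove the algebraic independence of {\it functions}. Amou, Matala-aho and V\"a\"an\"anen \cite{AMV} applied Siegel's method to $q$-difference equations at a fixed $q$ that is not a root of unity. For $q=1$, transcendence results on Frobenius traces modulo $p$ were given by Luca and Zudilin \cite{LZ} and by Matsusaka and Seki \cite{MS}.

Our use of Pad\'e approximations and the product formula follows Siegel and Bombieri \cite{Bombieri}, and our zero estimate is modelled on Shidlovskii's lemma. For $G$-functions this approach only bounds the height of the exceptional points. The new input is that at a primitive $n$-th root of unity the sums have logarithmic height $O(\log^4n)$, although their degree is about $n$. The bound for the height of an exceptional point then tends to zero.

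Throughout, $\K=\Qb(q)$. For $F\in\K(X)$, the congruence $F\equiv0\pmod{\Phi_n(q)^r}$ means that $F$ vanishes to order at least $r$ along $q=\zeta$ for every primitive $n$-th root of unity $\zeta$. We call $F$ {\it $\Phi_n$-integral} if it has no pole along these lines. An element of $\K$ is called a {\it monomial} if it is $0$ or $\omega q^j$, with $\omega$ a root of unity and $j\in\mathbb Z$.

\section{Results, I: supercongruences at non-monomial arguments}

Let $\N$ be an infinite set of integers $n\geqslant2$. We call a family $(S_n)_{n\in\N}$ in $\K(X)$ a {\it basic sum} if there are a positive integer $C$ and a finite set $\mathcal B\subset\K$ such that each $S_n$ is a sum of at most $n^C$ terms
\begin{align}
\beta(q)\,q^eX^f\prod_{\nu=1}^{C}(\omega_\nu q^{a_\nu}X^{f_\nu};q^{b_\nu})_{l_\nu}^{\pm1}. \label{eq:term}
\end{align}
Here $\beta\in\mathcal B$, $\omega_\nu^C=1$, no factor is identically zero, and the exponents are integers with
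$$
|e|\leqslant n^C,\quad |f|,|a_\nu|\leqslant Cn,\quad 0\leqslant l_\nu\leqslant Cn,\quad |f_\nu|\leqslant C,\quad 1\leqslant b_\nu\leqslant C.
$$
Basic sums are closed under addition, multiplication, the shift $X\mapsto qX$, and multiplication by a fixed element of $\K[X]$. They include multiple sums and both sides of Theorem~\ref{thm:GZ}. They also include the usual closed forms, such as $\pm q^{(1-n^2)/4}$, quotients of $q$-shifted factorials, and polynomials in $n$.

Fix a positive integer $m$ and a matrix $A\in GL_s(\K(X))$. We say that $x\in\K$ is {\it regular} if neither $A$ nor $A^{-1}$ has a pole at $X=q^{mj}x$ for any $j\geqslant0$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $r\geqslant1$, and let $\bS_n(X)$, $n\in\N$, be a column of $s$ basic sums which are $\Phi_n$-integral and satisfy
\begin{align}
\bS_n(q^mX)\equiv A(X)\bS_n(X)\pmod{\Phi_n(q)^r}. \label{eq:system}
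\end{align}
Let $x\in\K$ be regular and not a monomial, and let $P\in\K[Y_1,\ldots,Y_s]$. Then there is a polynomial $\widetilde P\in\K[X,Y_1,\ldots,Y_s]$ with $\widetilde P(x,Y)=P(Y)$ such that, for all sufficiently large $n\in\N$,
$$
P(\bS_n(x))\equiv0\pmod{\Phi_n(q)^r}\quad\Longleftrightarrow\quad
\widetilde P(X,\bS_n(X))\equiv0\pmod{\Phi_n(q)^r}.
$$
The polynomial $\widetilde P$ depends only on $m$, $A$, $x$ and $P$.
\end{thm}

\noindent{\it Remark.} The parameter $X$ may occur in any position in \eqref{eq:term}. Systems such as \eqref{eq:system} are usually found by creative telescoping \cite{WZ}. Closed forms not involving $X$ may be added to $\bS_n$ as further components, since they satisfy \eqref{eq:system} with $A=1$.
\medskip

If the $\bS_n$ are truncations of a fixed vector of power series, we obtain an exact identity.

\begin{cor}\label{cor:series}
In Theorem {\rm\ref{thm:main}}, suppose that $\mathbf f\in\K[[X]]^s$ and $\bS_n-\mathbf f\in X^{l(n)}\K[[X]]^s$, where $l(n)\to\infty$. If $P(\bS_n(x))\equiv0\pmod{\Phi_n(q)^r}$ for infinitely many $n\in\N$, then $\widetilde P(X,\mathbf f(X))=0$.
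\end{cor}

We now turn to the sums of Rodriguez-Villegas type. A {\it datum} is a multiset $\ba=\{a_1/m,\ldots,a_d/m\}$ of rational numbers in $(0,1)$, with $d\geqslant2$ and least common denominator $m$. Put
$$
S_n^{\ba}(X)=\sum_{k=0}^{n-1}\frac{(q^{a_1};q^m)_k\cdots(q^{a_d};q^m)_k}{(q^m;q^m)_k^d}X^k,
$$
and let $f^{\ba}(X)$ be the nonterminating series. Let $\sigma$ be the shift $X\mapsto q^mX$. For $n$ prime to $m$ the sum is $\Phi_n$-integral, and comparing coefficients gives
\begin{align}
\Big((1-\sigma)^d-X\prod_{i=1}^d(1-q^{a_i}\sigma)\Big)S_n^{\ba}
=-\frac{\prod_{i}(q^{a_i};q^m)_n}{(q^m;q^m)_{n-1}^d}X^n\equiv0\pmod{\Phi_n(q)^d}. \label{eq:hyp}
\end{align}
The coefficients of $\sigma^0$ and $\sigma^d$ are $1-X$ and $(-1)^d(1-q^{a_1+\cdots+a_d}X)$. Hence the column
$$
\bS^{\ba}_n(X)=\big(S_n^{\ba}(q^{mj}X)\big)_{0\leqslant j<d}
$$
satisfies \eqref{eq:system} for $r\leqslant d$, and every non-monomial is regular.

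Call $\ba$ {\it symmetric} if $d$ is even and $\ba$ is invariant under $\alpha\mapsto1-\alpha$. The four and the fourteen data of Rodriguez-Villegas are symmetric, and so are the data $\{a/m,1-a/m\}$ of \cite{GZ}.

\begin{thm}\label{thm:indep}
Let $\ba_1,\ldots,\ba_g$ be distinct symmetric data, and suppose that all $n\in\N$ are prime to their denominators. Let $x\in\K$ not be a monomial, and let $r\geqslant1$. Let $P_n$ be polynomials of bounded degree whose coefficients are $\Phi_n$-integral basic sums not involving $X$. If $n\in\N$ is sufficiently large and
$$
P_n\big(\bS_n^{\ba_1}(x),\ldots,\bS_n^{\ba_g}(x)\big)\equiv0\pmod{\Phi_n(q)^r},
$$
then every coefficient of $P_n$ is congruent to $0$ modulo $\Phi_n(q)^r$.
\end{thm}

Thus the $4\cdot2+14\cdot4=64$ sums attached to these eighteen data are algebraically independent over the closed forms. Taking $P_n$ of degree one gives the following special case.

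\begin{cor}\label{cor:closed}
Let $\ba$ be symmetric, let $x\in\K$ not be a monomial, and let $\kappa_n$ be a basic sum not involving $X$. Then $S_n^{\ba}(x)\equiv\kappa_n\pmod{\Phi_n(q)}$ holds for only finitely many $n$ prime to $m$.
\end{cor}

In particular, no rational function $x(q)$ with $x(1)=1/2$, such as $1/(1+q)$, turns the sum in Theorem~\ref{thm:GZ} into a $q$-analogue of \eqref{eq:32}. The change of summand in \cite{GZ} was necessary.

\medskip
\noindent{\it Remark.} Monomials must be excluded, even when they are regular. Let $n=2N+1$. Since $q\equiv q^{-2N}\pmod{\Phi_n(q)}$, we have
\begin{align}
\sum_{k=0}^{n-1}\frac{(q;q^2)_k^2}{(q^2;q^2)_k^2}(-q)^k
\equiv\sum_{k=0}^{N}(-1)^k q^{2k(k-N)}{N\brack k}_{q^2}^2\pmod{\Phi_n(q)}, \label{eq:kummer}
\end{align}
where ${N\brack k}_q=(q;q)_N/((q;q)_k(q;q)_{N-k})$. For odd $N$ the right-hand side vanishes, by the symmetry $k\mapsto N-k$. By Lemma~\ref{lem:classical} below, this congruence does not lift.

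\section{Results, II: linear congruences at arbitrary arguments}

A subspace $\W$ of the space $\K(X)^s$ of rows is {\it stable} if $\mathbf r(X)\in\W$ implies $\mathbf r(q^mX)A(X)\in\W$. The system is {\it irreducible} if $0$ and $\K(X)^s$ are the only stable subspaces. The {\it orbit} of $x\in\K^\times$ is the set $\{q^{mj}x:j\in\mathbb Z\}$. We call $x$ {\it exceptional} if there is a nonzero row $\bc\in\K^s$ such that
$$
\bc\,\bS_n(x)\equiv0\pmod{\Phi_n(q)}\quad\text{for all sufficiently large $n\in\N$.}
$$
No bound is imposed on the degree of $\bc$, and $x$ may be a monomial.

\begin{thm}\label{thm:finite}
Let $\bS_n$ be as in Theorem {\rm\ref{thm:main}}, with $r=1$ and an irreducible system. Suppose that $\bS_n$ is a polynomial in $X$ of degree at most $Cn$ which does not vanish identically at any primitive $n$-th root of unity. Suppose also that
$$
\delta=\liminf_{y\to\infty}\frac1{y^2}\sum_{n\in\N,\ n\leqslant y}\varphi(n)>0.
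$$
Then at most $\gamma/\delta$ orbits contain an exceptional point, where $\gamma$ depends only on $m$, $A$ and $C$.
\end{thm}

\begin{cor}\label{cor:finite}
Let $\ba$ be any datum, and let $\N$ be an arithmetic progression of integers prime to $m$. Then the exceptional points of $\bS_n^{\ba}$ are monomials, and they lie in finitely many orbits.
\end{cor}

For example, \eqref{eq:kummer} shows that $-q$ is exceptional for $\ba=\{\frac12,\frac12\}$ and $n\equiv3\pmod4$.

\section{Two estimates for heights}

For a place $v$ of a number field $L$, let $|\cdot|_v$ extend the usual absolute value of $\Q$, and put $\epsilon_v=[L_v:\Q_v]/[L:\Q]$. The {\it height} of a finite set $\mathcal S\subset L$ is
$$
h(\mathcal S)=\sum_v\epsilon_v\log\max\big(1,\max_{y\in\mathcal S}|y|_v\big).
$$
The height of a vector, matrix or polynomial is that of its set of coefficients. If every element of $\mathcal S'$ is a sum of at most $N$ products of roots of unity and at most $g$ elements of $\mathcal S$, then $h(\mathcal S')\leqslant g\,h(\mathcal S)+\log N$.

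From now on $\zeta$ is a primitive $n$-th root of unity and $n$ is large. We let $K$ be a number field containing all the fixed data. Implied constants do not depend on $n$ or $\zeta$.

The first lemma is an averaged form of familiar estimates for $q$-shifted factorials on the unit circle (compare Lubinsky \cite{Lubinsky}).

\begin{lem}\label{lem:prod}
Fix a positive integer $C$. Let $\mathcal E$ be the set of all nonzero products $(\eta;\zeta^b)_l$ with $\eta^{Cn}=1$, $1\leqslant b\leqslant C$ and $0\leqslant l\leqslant Cn$, together with their inverses. Then $h(\mathcal E)=O(\log^4n)$.
\end{lem}

\pf It suffices to treat one value of $b$. Let $\theta=\zeta^b$ have order $n'$, so that $n/C\leqslant n'\leqslant n$. If $\eta$ is a power of $\theta$, a nonzero product $(\eta;\theta)_l$ divides $(\theta;\theta)_{n'-1}=n'$. Otherwise it divides $(1-\eta^{n'})^{C^2}$, where $\eta^{n'}\neq1$ is a root of unity of bounded order. So all these algebraic integers divide one rational integer of size $O(n)$, and the finite places contribute $O(\log n)$.

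Now fix a complex embedding, under which $\theta=e^{2\pi iu/n'}$. For $y\in\mathbb Z/n'\mathbb Z$ put $g(y)=\log|1-\eta e^{2\pi iy/n'}|$, with $g(y)=0$ if the logarithm is undefined. Then $g=O(\log n)$, and $g$ is monotone on each of $O(1)$ arcs covering the cycle. Its total variation is therefore $O(\log n)$. By partial summation, its Fourier coefficients satisfy
$$
\hat g(k)=\frac1{n'}\sum_yg(y)e^{-2\pi iky/n'}\ll\frac{\log n}{|k|}\qquad(0<|k|\leqslant n'/2).
$$
Moreover $n'\hat g(0)$ equals $\log n'$ or $\log|1-\eta^{n'}|$, and so is $O(\log n)$. Summing geometric progressions, we obtain
$$
\big|\log|(\eta;\theta)_l|\big|=\Big|\sum_{j=0}^{l-1}g(uj)\Big|
\ll\log n\,\bigg(1+\sum_{0<k\leqslant n'/2}\frac1{k\,\|ku/n'\|}\bigg),
$$
where $\|\cdot\|$ is the distance to the nearest integer. The right-hand side is independent of $\eta$ and $l$.

As the embedding varies, $u$ is uniformly distributed over the units modulo $n'$. If $k'=\gcd(k,n')$, then $ku$ takes each nonzero multiple of $k'$ modulo $n'$ at most $k'$ times. Hence $\sum_u\|ku/n'\|^{-1}\ll n'\log n$. The archimedean places thus contribute $O\big(\frac{n'}{\varphi(n')}\log^3n\big)=O(\log^4n)$. \qed

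\begin{lem}\label{lem:basic}
Let $S_n$ be a basic sum and $i$ a fixed integer. There is a positive integer $\gamma$, independent of $n$, such that the coefficient of $t^i$ in the Laurent expansion of $S_n$ at $q=\zeta e^t$, $t=0$, has the form
\begin{align}
X^{-\gamma n}(1-X^{\gamma n})^{-\gamma}\,U(X), \label{eq:shape}
\end{align}
where $U\in K(\zeta)[X]$ has degree $O(n)$ and height $O(\log^4n)$.
\end{lem}

\pf In a term \eqref{eq:term}, only $O(1)$ of the factors $1-\omega q^a$ vanish at $q=\zeta$. Such a factor equals $1-e^{at}$, where $n\mid Ca$ and $0<|a|=O(n)$. Together these factors contribute a Laurent series in $nt$ with rational coefficients, taken from a finite set that does not depend on $n$.

Cut the $q$-shifted factorials at these factors. What remains is a term of the shape \eqref{eq:term}, with a larger $C$, none of whose factors vanishes along $q=\zeta$. By logarithmic differentiation, $q\,\partial/\partial q$ maps such a term to a sum of $n^{O(1)}$ terms of the same kind. It therefore suffices to consider the values of such terms at $q=\zeta$.

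The numbers $\beta(\zeta)$ form a set of bounded height, and the factors with $f_\nu=0$ lie in the set $\mathcal E$ of Lemma~\ref{lem:prod}. Any other factor is $(Z;\theta)_l^{\pm1}$, where $Z=\eta X^{f_\nu}$ with $\eta^{Cn}=1$, and $\theta=\zeta^{b_\nu}$ has order $n'$. Since $(Z;\theta)_{n'}=1-Z^{n'}$, this factor equals
$$
(1-Z^{n'})^{g}\,(\theta^jZ;\theta)_{l'}\qquad\text{with $|g|=O(1)$ and $0\leqslant l'<n'$.}
$$
By the $q$-binomial theorem, the coefficients of the last product are roots of unity times the numbers ${l'\brack k}_\theta$. Each of these is a product of three elements of $\mathcal E$. Finally, for a suitable $\gamma$, the quotient $(1-X^{\gamma n})/(1-Z^{n'})$ is a Laurent polynomial with $O(1)$ terms whose coefficients are roots of unity.

Hence each coefficient of $U$ is a sum of $n^{O(1)}$ products of roots of unity and $O(1)$ elements of a single set of height $O(\log^4n)$. \qed

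\section{Proof of Theorem \ref{thm:main}}

Let $Q=q^m$ and $A\in GL_R(\K(X))$. Write
$$
A=A^+/\psi,\qquad A^{-1}=A^-/\psi,
$$
where $\psi$ is a least common denominator in $\K[X]$, scaled so that $\psi$ and the entries of $A^\pm$ lie in $K[q,X]$. Thus $x$ is regular exactly when $\psi(Q^jx)\neq0$ for all $j\geqslant0$.

For a subspace $\W$ and a point $y\in\K$, the {\it fibre} $\W_y$ is the set of values at $y$ of the rows in $\W$ that have no pole there. It has the same dimension as $\W$. If $\W$ is stable and $\psi(y)\neq0$, then
\begin{align}
\W_{Qy}=\W_y\,A^-(y). \label{eq:fibre}
\end{align}
We say that a row $\bc\in\K^R$ is {\it generating at $x$} if it does not lie in $\W_x$ for any stable $\W\neq\K(X)^R$. In particular $\bc\neq0$. We transport $\bc$ along the orbit of $x$ by
$$
\bc_0=\bc,\qquad \bc_{j+1}=\bc_jA^-(Q^jx).
$$

We begin with a zero estimate.

\begin{lem}\label{lem:zero}
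Let $x_1,\ldots,x_g\in\K^\times$ be regular points in distinct orbits, and let $\bc^{(i)}$ be generating at $x_i$. Put $\gamma_0=R\deg_XA^-$, and suppose that $g(J-R)>R(D+\gamma_0)$. Then no nonzero column $\bp\in\K[X]^R$ of degree at most $D$ satisfies
$$
\bc^{(i)}_j\,\bp(Q^jx_i)=0\qquad(1\leqslant i\leqslant g,\ 0\leqslant j<J).
$$
\end{lem}

\pf Suppose that $\bp$ does. Put $\bp_0=\bp$ and $\bp_{l+1}(X)=A^-(X)\bp_l(QX)$. Then
$$
\bc^{(i)}_j\bp_{l+1}(Q^jx_i)=\bc^{(i)}_{j+1}\bp_l(Q^{j+1}x_i),
$$
so $\bc^{(i)}_j\bp_l(Q^jx_i)=0$ whenever $j+l<J$.

Let $\rho\geqslant1$ be maximal such that $\bp_0,\ldots,\bp_{\rho-1}$ are linearly independent over $\K(X)$. Their span is mapped onto itself by $\bp\mapsto A^{-1}\bp(QX)$. Its annihilator $\W$ is therefore a stable subspace, of dimension $R-\rho<R$.

A nonzero $\rho\times\rho$ minor of these columns has degree at most $R(D+\gamma_0)$. Hence it is nonzero at some point $y=Q^jx_i$ with $j<J-R$. At this point $\W_y$ is the annihilator of $\bp_0(y),\ldots,\bp_{\rho-1}(y)$, so it contains $\bc^{(i)}_j$. By \eqref{eq:fibre} we get $\bc^{(i)}\in\W_{x_i}$, a contradiction. \qed

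We shall use three known results.
\begin{itemize}
\item[(i)] (Zhang \cite{Zhang}) If an irreducible curve in $(\Qb^\times)^2$ is not a translate of a subtorus by a torsion point, then for some $\varepsilon>0$ it has only finitely many points of height less than $\varepsilon$.
\item[(ii)] (Bombieri and Vaaler; see \cite[Corollary 2.9.9]{BG}) Let $L$ be a number field with root discriminant $\delta_L$. Consider $M$ homogeneous linear equations over $L$ in $N$ unknowns, whose coefficients have height at most $H$. The solution space has a basis, each vector having a coordinate $1$, whose heights have sum at most $M(H+\frac12\log N)+\frac N2\log\delta_L$.
\item[(iii)] (see Forney \cite{Forney}) A submodule of rank $R$ of $L[X]^R$ has a basis $\mathbf w_1,\ldots,\mathbf w_R$, of degrees $d_1\leqslant\cdots\leqslant d_R$, with the following properties. Its determinant has degree $\sum d_i$, and every element of degree less than $d_{i+1}$ lies in the span of $\mathbf w_1,\ldots,\mathbf w_i$.
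\end{itemize}

If $x$ is not a monomial, then (i) applies to the curve $\{(q,x(q))\}$. So for large $n$ the number $\xi=x(\zeta)$ satisfies
\begin{align}
1\ll h(\xi)\ll1. \label{eq:hxi}
\end{align}
In particular $\xi$ is neither $0$ nor a root of unity.

\begin{prop}\label{prop:key}
Let $x$ be regular and not a monomial, let $\bc$ be generating at $x$, and let $C>0$. If $n$ is sufficiently large, there is no nonzero column $\bU\in K(\zeta)[X]^R$, of degree at most $Cn$ and height at most $C\log^4n$, such that
$$
\bU(\zeta^mX)=A(\zeta,X)\bU(X)\quad\text{and}\quad\bc(\zeta)\,\bU(x(\zeta))=0.
$$
\end{prop}

\pf Suppose that $\bU$ exists. Put
$$
L=K(\zeta),\quad\theta=\zeta^m,\quad\xi_j=\theta^j\xi,\quad H=\log^4n,\quad M=\lfloor n^{1/4}\rfloor,\quad E=\lfloor M^{1/2}\rfloor.
$$
In this proof $A$, $A^\pm$, $\psi$ and $\bc_j$ denote their specializations at $q=\zeta$. Dividing $\bU$ by a power of $X$ and by one of its coefficients, we may assume that some component, say $U_1$, has $U_1(0)=1$. The height is still $O(H)$. The equation becomes $\bU(\theta X)=\lambda A(X)\bU(X)$, with $\lambda$ a root of unity. By induction,
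\begin{align}
\bc_j\bU(\xi_j)=0\qquad(j\geqslant0). \label{eq:transport}
\end{align}

\medskip
\noindent{\it Step $1$. Specializing the zero estimate.}
Let $J=R(M+\gamma_0+1)+1$. By Lemma~\ref{lem:zero} with $g=1$ and $D=M$, the corresponding linear system over $\K$ has a nonzero maximal minor. This minor lies in $K(q)$ and has degree $O(M^3)=O(n^{3/4})$, because its size is $O(M)$ and its entries have degree $O(M^2)$ over a common denominator. The degree of $\zeta$ over $K$ is $\gg\varphi(n)$, so the minor does not vanish at $\zeta$. Hence
\begin{align}
\text{no nonzero $\bp\in L[X]^R$ of degree $\leqslant M$ has $\bc_j\bp(\xi_j)=0$ for all $j<J$.} \label{eq:zero}
\end{align}
The same degree argument gives $\psi(\xi_j)\neq0$, and so $\bc_j\neq0$, for all $j<J$.

\medskip
\noindent{\it Step $2$. Approximating forms of small height.}
Let $\mathcal P$ be the module of rows $\bl\in L[X]^R$ with $X^M\mid\bl\bU$. Since $U_1(0)=1$, we have $L[X]^R/\mathcal P\cong L[X]/(X^M)$. So a basis $\mathbf w_i$ as in (iii) has determinant a constant times $X^M$, and $d_1+\cdots+d_R=M$.

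We choose, one after another, rows $\bl_1,\ldots,\bl_R\in\mathcal P$ that are linearly independent over $L(X)$ and satisfy
\begin{align}
\deg\bl_i<d_i+E,\qquad h(\bl_i)=O(EH). \label{eq:forms}
\end{align}
Let $V_i$ be the space of elements of $\mathcal P$ of degree less than $d_i+E$. It is defined by $M$ equations in $O(M)$ unknowns, and $\delta_L=O(n)$. By (ii) it has a basis whose heights have sum $O(MH)$.

Let $\mathcal X$ be the $L(X)$-span of $\bl_1,\ldots,\bl_{i-1}$. Some $\mathbf w\in\{\mathbf w_1,\ldots,\mathbf w_i\}$ is not in $\mathcal X$. The rows $X^k\mathbf w$ with $0\leqslant k<E$ then lie in $V_i$ and are independent modulo $\mathcal X$. Hence at least $E$ vectors of our basis lie outside $\mathcal X$. One of them has height $O(MH/E)=O(EH)$, and we take it as $\bl_i$.

The determinant of $\bl_1,\ldots,\bl_R$ is nonzero, is divisible by $X^M$, and has degree at most $M+RE$. The points $\xi_0,\ldots,\xi_{RE}$ are distinct and nonzero. So we can fix $j\leqslant RE$ such that $\bl_1(\xi_j),\ldots,\bl_R(\xi_j)$ is a basis of $L^R$.

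\medskip
\noindent{\it Step $3$. A nonzero determinant.}
Let $\gamma_1=\deg_XA^+$. Let $\rho$ be the largest index with $1\leqslant\rho<R$ and $d_{\rho+1}-d_\rho>E+\gamma_1$, and put $\rho=0$ if there is none. Since $d_R\geqslant M/R$, we have
\begin{align}
d_i\geqslant M/R-O(E)\qquad(i>\rho). \label{eq:top}
\end{align}
We claim that $\bc_j$ is not in the span of $\bl_1(\xi_j),\ldots,\bl_\rho(\xi_j)$. This is clear if $\rho=0$.

Otherwise let $\W$ be the $L(X)$-span of $\mathbf w_1,\ldots,\mathbf w_\rho$. It contains $\bl_1,\ldots,\bl_\rho$, by (iii) and \eqref{eq:forms}. For $i\leqslant\rho$ we have
$$
\mathbf w_i(\theta X)A^+(X)\bU(X)=\lambda^{-1}\psi(X)\,(\mathbf w_i\bU)(\theta X).
$$
So the row $\mathbf w_i(\theta X)A^+(X)$ lies in $\mathcal P$. Its degree is less than $d_{\rho+1}$, so it lies in $\W$. Thus $\W$ is stable for the specialized system, and \eqref{eq:fibre} holds for it at the points $\xi_k$ with $k<J$.

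If the claim were false, then $\bc_j\in\W_{\xi_j}$, and hence $\bc_k\in\W_{\xi_k}$ for all $k<J$. But Cramer's rule gives a nonzero polynomial column, of degree at most $d_1+\cdots+d_\rho\leqslant M$, that is annihilated by $\W$. This contradicts \eqref{eq:zero} and proves the claim.

We may therefore replace one row $\bl_i(\xi_j)$ with $i>\rho$ by $\bc_j$ and obtain an invertible matrix $\mathcal L$. Put $\Omega=\det\mathcal L\neq0$.

\medskip
\noindent{\it Step $4$. The product formula.}
We write $\Lambda_v$ for numbers $\geqslant1$, possibly different at each occurrence, with $\sum_v\epsilon_v\log\Lambda_v=O(EH)$. By \eqref{eq:hxi}, each matrix $A(\xi_k)$ or $A^-(\xi_k)$ with $k<J$ has bounded height. In particular $h(\bc_j)=O(E)$. From \eqref{eq:forms} and \eqref{eq:top} we obtain, at every place,
\begin{align}
|\Omega|_v\leqslant\Lambda_v\max(1,|\xi|_v)^{M-M/R+O(E)}. \label{eq:upper1}
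\end{align}

Now let $|\xi|_v<1$. By \eqref{eq:transport}, one entry of $\mathcal L\bU(\xi_j)$ is zero. The others are values at $\xi_j$ of polynomials that are divisible by $X^M$ and have degree $O(n)$ and height $O(EH)$. Multiplying by the adjugate of $\mathcal L$ gives
\begin{align}
|\Omega|_v\,\|\bU(\xi_j)\|_v\leqslant\Lambda_v|\xi|_v^M, \label{eq:upper2}
\end{align}
where $\|\cdot\|_v$ is the maximum norm.

To bound $\|\bU(\xi_j)\|_v$ from below, put
$$
\mu_k=\frac1{(\theta;\theta)_k(\theta^{-1};\theta^{-1})_{E-1-k}}\qquad(0\leqslant k<E).
$$
By Lagrange interpolation, $\sum_k\mu_k\theta^{kl}$ equals $1$ for $l=0$ and $0$ for $0<l<E$. By Lemma~\ref{lem:prod}, the set of all $\mu_k$ has height $O(H)$. Hence
$$
\sum_{k=0}^{E-1}\mu_kU_1(\xi_{j+k})=1+\xi^ET(\xi),
$$
where $T$ is a polynomial of degree $O(n)$ and height $O(H)$. So there are numbers $\Gamma_v\geqslant1$, with $\sum_v\epsilon_v\log\Gamma_v=O(H)$, such that the following holds when $|\xi|_v^E\Gamma_v<1$. The sum on the left has absolute value at least $1/2$ if $v$ is archimedean, and exactly $1$ otherwise.

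The difference equation gives $\|\bU(\xi_{j+k})\|_v\leqslant\Lambda_v\|\bU(\xi_j)\|_v$ for $k<E$. Hence $\|\bU(\xi_j)\|_v\geqslant1/\Lambda_v$ at these places, and \eqref{eq:upper2} yields
\begin{align}
|\Omega|_v\leqslant\Lambda_v|\xi|_v^M. \label{eq:upper3}
\end{align}
At the other places with $|\xi|_v<1$ we have $1\leqslant|\xi|_v^M\Gamma_v^{M/E}$, and $\Gamma_v^{M/E}$ can be absorbed into $\Lambda_v$. So \eqref{eq:upper1} gives \eqref{eq:upper3} there too.

We apply the product formula to $\Omega$, using \eqref{eq:upper3} when $|\xi|_v<1$ and \eqref{eq:upper1} otherwise. Since $h(\xi)=h(1/\xi)$, we get
$$
0\leqslant O(EH)+\Big(M-\frac MR\Big)h(\xi)-Mh(\xi).
$$
Thus $h(\xi)\ll EH/M\ll n^{-1/8}\log^4n$. For large $n$ this contradicts \eqref{eq:hxi}. \qed

\noindent{\it Proof of Theorem {\rm\ref{thm:main}}.}
We may assume that $P\neq0$. Let $\mathbf g(Y)$ be the column of all power products of $Y_1,\ldots,Y_s$ of degree at most $\deg P$. Write $P=\mathbf b\,\mathbf g(Y)$, where $\mathbf b$ is a row over $\K$. The column $\mathbf g(\bS_n)$ satisfies \eqref{eq:system} with $A$ replaced by a direct sum $B$ of symmetric powers of $A$. The point $x$ is regular for $B$.

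Choose a subspace $\W$, stable for $B$, whose dimension $R$ is minimal subject to $\mathbf b\in\W_x$. The polynomial rows in $\W$ form a direct summand of the module of all polynomial rows. Let the rows of the matrix $G(X)$ be a basis of this summand, and let $G'(X)$ be a polynomial right inverse of $G(X)$. By stability, $G(QX)B(X)=\widetilde A(X)G(X)$ for some $\widetilde A\in GL_R(\K(X))$. Then
$$
\widetilde A=G(QX)B(X)G'(X),\qquad\widetilde A^{-1}=G(X)B(X)^{-1}G'(QX),
$$
so $x$ is regular for $\widetilde A$.

Write $\mathbf b=\bc\,G(x)$. If $\W'$ is stable for $\widetilde A$ and $\bc\in\W'_x$, then $\W'G$ is stable for $B$ and its fibre at $x$ contains $\mathbf b$. By minimality, $\bc$ is generating at $x$. We define
$$
\widetilde P(X,Y)=\bc\,G(X)\mathbf g(Y),\qquad\mathbf u_n(X)=G(X)\mathbf g(\bS_n(X)).
$$
Clearly $\widetilde P(x,Y)=P(Y)$. For large $n$, the entries of $\mathbf u_n$ are $\Phi_n$-integral basic sums, and
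\begin{align}
\mathbf u_n(QX)\equiv\widetilde A(X)\mathbf u_n(X)\pmod{\Phi_n(q)^r}. \label{eq:un}
\end{align}
Since $\xi$ is neither $0$ nor a root of unity, no factor of \eqref{eq:term} that involves $X$ vanishes at $(q,X)=(\zeta,\xi)$. Hence $\mathbf u_n$ is holomorphic at this point, and we may substitute $X=x$ in congruences. This gives the implication from right to left.

Conversely, suppose that $P(\bS_n(x))=\bc\,\mathbf u_n(x)\equiv0\pmod{\Phi_n(q)^r}$. It suffices to show that $\mathbf u_n\equiv0\pmod{\Phi_n(q)^r}$. If not, then for some $\zeta$ and some $0\leqslant i<r$ we have
$$
\mathbf u_n=t^i\big(\bU_0(X)+O(t)\big),\qquad q=\zeta e^t,\quad\bU_0\neq0.
$$
Comparing coefficients of $t^i$ in \eqref{eq:un} and in the hypothesis gives
$$
\bU_0(\zeta^mX)=\widetilde A(\zeta,X)\bU_0(X),\qquad\bc(\zeta)\bU_0(\xi)=0.
$$
By Lemma~\ref{lem:basic}, $\bU_0$ has the form \eqref{eq:shape} with a polynomial column $\bU$. The factor in front of $\bU$ is invariant under $X\mapsto\zeta X$, and is finite and nonzero at $\xi$. So $\bU$ satisfies the same two equations. For large $n$ this contradicts Proposition~\ref{prop:key}. \qed

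\noindent{\it Proof of Corollary {\rm\ref{cor:series}}.}
Fix $k$. The coefficient of $X^k$ in $\widetilde P(X,\mathbf f(X))$ equals that in $\widetilde P(X,\bS_n(X))$ for all large $n$. By Theorem~\ref{thm:main}, this rational function of $q$ vanishes at infinitely many roots of unity. Hence it is zero. \qed

\section{Proofs of Theorems \ref{thm:indep} and \ref{thm:finite}}

We first collect two consequences of the classical theory.

\begin{lem}\label{lem:classical}
{\rm(a)} For every datum $\ba$, the system satisfied by $\bS_n^{\ba}$ is irreducible.

{\rm(b)} As $\ba$ runs over finitely many distinct symmetric data, the series $f^{\ba}(q^{mj}X)$, $0\leqslant j<d$, are algebraically independent over $\K(X)$.
\end{lem}

\pf Put $\vartheta=(\sigma-1)/(Q-1)$. The operator in \eqref{eq:hyp}, divided by $(1-Q)^d$, is
$$
\vartheta^d-X\prod_{i=1}^d\Big(\frac{1-q^{a_i}}{1-Q}+q^{a_i}\vartheta\Big).
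$$
At $q=1$ it becomes the hypergeometric operator $\mathcal H_{\ba}=\partial^d-X\prod_i(\partial+a_i/m)$, where $\partial=X\,d/dX$. Passing from the $\sigma^j$ to the $\vartheta^j$ is a change of basis over $\K$. In the new basis $A=I+(Q-1)B$, where $B$ has no pole along $q=1$ and specializes to the companion matrix of $\mathcal H_{\ba}$.

(a) Let $\W$ be stable, and let $\mathcal O$ be the local ring of $\Qb[q,X]$ at $(q-1)$. The operator $\mathbf r\mapsto(\mathbf r(QX)A-\mathbf r)/(Q-1)$ preserves $\W\cap\mathcal O^d$. Reducing modulo $q-1$, we obtain a subspace of the same dimension that is preserved by $\mathbf r\mapsto\partial\mathbf r+\mathbf rB|_{q=1}$. But $\mathcal H_{\ba}$ is irreducible, since no $a_i/m$ is an integer \cite[Proposition 3.3]{BH}.

(b) Scale a relation among the $\vartheta^jf^{\ba}$ so that its coefficients lie in $\Qb[q,X]$ and are not all divisible by $q-1$. At $q=1$ it gives a relation among the series $\partial^jF_{\ba}$, where $F_{\ba}$ is the classical hypergeometric series. So it suffices to treat these.

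The monodromy of $\mathcal H_{\ba}$ at $0$ is a single unipotent Jordan block. Hence the monodromy group is primitive and is not finite modulo scalars. Since $\ba$ is symmetric, the monodromy at $1$ is unipotent, and the Zariski closure of the group is $Sp_d$ by \cite[Theorem 6.5]{BH}.

Suppose that two of these self-dual representations differ by a character. The character is trivial at $0$ and at $1$, and hence is trivial. The eigenvalues at $\infty$ then show that the two data agree. By the Goursat-Kolchin-Ribet criterion \cite[Proposition 1.8.2]{Katz}, the joint differential Galois group is the product of the groups $Sp_d$. The orbit of $(F_{\ba})_{\ba}$ under this product has dimension $\sum d$. This dimension is the transcendence degree over $\mathbb C(X)$ of the field generated by the $\partial^jF_{\ba}$. \qed

\noindent{\it Proof of Theorem {\rm\ref{thm:indep}}.}
First let $r=1$. Let $\boldsymbol\kappa_n$ be the column of coefficients of $P_n$, and let $\mathbf T_n$ be the column of all the $\bS_n^{\ba_i}$. Iterating \eqref{eq:hyp}, we see that $(\boldsymbol\kappa_n,\mathbf T_n)$ satisfies \eqref{eq:system}, with $m$ the least common multiple of the denominators. Every non-monomial is regular.

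Apply Theorem~\ref{thm:main} to the universal polynomial $P(Z,Y)$, for which $P(\boldsymbol\kappa_n,Y)=P_n(Y)$. If $n$ is large and the congruence holds, then the polynomial
$$
P_\zeta(X,Y)=\widetilde P(X,\boldsymbol\kappa_n,Y)\big|_{q=\zeta}
$$
has bounded degree and vanishes at $Y=\mathbf T_n(X)|_{q=\zeta}$.

By Lemma~\ref{lem:classical}(b), the power products of bounded degree in $X$ and the nonterminating series are linearly independent over $\K$. So some fixed maximal minor of their matrix of coefficients is nonzero. For large $n$ this minor is unchanged by truncation and does not vanish at $\zeta$. Hence $P_\zeta=0$. Setting $X=x(\zeta)$ gives $\boldsymbol\kappa_n(\zeta)=0$, as desired.

For $r>1$, divide the coefficients by $1-q^n$ and use induction. The quotients are again $\Phi_n$-integral basic sums. \qed

\noindent{\it Proof of Theorem {\rm\ref{thm:finite}}.}
We use the notation of Section~5, with $R=s$. Since the system is irreducible, every nonzero row is generating at every point. At most $\deg_X\psi$ orbits contain a zero of $\psi$, and we discard them. If any other orbit contains an exceptional point, then all its points are exceptional, by \eqref{eq:system}. They are monomials, by Lemma~\ref{lem:basic} and Proposition~\ref{prop:key}.

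Take $g$ such orbits, with representatives $x_i=\omega_iq^{e_i}$, $0\leqslant e_i<m$. Choose corresponding rows $\bc^{(i)}\in\Qb[q]^R$. Let $J\to\infty$ and put $D=\lfloor gJ/(2R)\rfloor$. By Lemma~\ref{lem:zero}, the linear system
\begin{align}
\bc^{(i)}_j\,\bp(Q^jx_i)=0\qquad(1\leqslant i\leqslant g,\ 0\leqslant j<J,\ \deg\bp\leqslant D) \label{eq:linear}
\end{align}
has a nonzero minor $\Theta(q)$ of size $R(D+1)$. Its entries are polynomials in $q$ of degree at most $mJD+\gamma_2J^2+O(1)$, where $\gamma_2$ depends only on $m$ and $A$. Since $J\sim2RD/g$, we get
\begin{align}
\deg\Theta\leqslant(\gamma_3+o(1))\,D^3/g, \label{eq:degTheta}
\end{align}
where $\gamma_3$ also depends only on $m$ and $A$.

Let $n\in\N$ be large enough for all $g$ congruences to hold, and suppose that $n\leqslant D/(2C)$. Let $\zeta$ be any primitive $n$-th root of unity. At $q=\zeta$ we have the polynomial identity $A^-(X)\bS_n(QX)=\psi(X)\bS_n(X)$. Hence $\bc^{(i)}_j\bS_n(Q^jx_i)=0$ at $q=\zeta$ for all $i$ and $j$.

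It follows that the columns $X^l\bS_n(X)$, $0\leqslant l\leqslant D/2$, are linearly independent solutions of \eqref{eq:linear} at $q=\zeta$. So $\Theta$ vanishes at $\zeta$ to order at least $D/2$. Counting these zeros, we find
$$
\deg\Theta\geqslant\frac D2\,(\delta+o(1))\Big(\frac D{2C}\Big)^2.
$$
Comparison with \eqref{eq:degTheta} gives $g\leqslant8C^2\gamma_3/\delta$. Since $\delta\leqslant1$, the discarded orbits can be absorbed into $\gamma$. \qed

\noindent{\it Proof of Corollary {\rm\ref{cor:finite}}.}
Every arithmetic progression has $\delta>0$. The column $\bS_n^{\ba}$ has degree less than $n$ and constant terms $1$. Its system is irreducible by Lemma~\ref{lem:classical}(a), so Theorem~\ref{thm:finite} applies. All non-monomials are regular, so Lemma~\ref{lem:basic} and Proposition~\ref{prop:key} show that they are not exceptional. \qed

\section{Concluding remarks and open problems}

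Our results at monomial arguments are weaker than those at the other arguments. Theorem~\ref{thm:finite} concerns only linear congruences, and it bounds the number of exceptional orbits without identifying them. We have not determined these orbits even for the four sums of Theorem~\ref{thm:RV}.

Theorem~\ref{thm:main} frees one parameter, which may occur through several of its powers. With two multiplicatively independent parameters, specializing one of them destroys the estimate of Lemma~\ref{lem:basic}. We expect that the conclusion survives.

\begin{conj}
Theorem {\rm\ref{thm:main}} holds for basic sums in several parameters $X_1,\ldots,X_g$ that satisfy a $q$-difference system in each of them, at every regular point $(x_1,\ldots,x_g)$ for which $q,x_1,\ldots,x_g$ are nonzero and multiplicatively independent.
\end{conj}

Finally, our proofs use all the conjugates of $\zeta$, so they say nothing about congruences modulo a prime at $q=1$. By \eqref{eq:32}, a classical counterpart of Theorem~\ref{thm:indep} has to exclude complex multiplication. The following simplest case would be an analogue modulo $p$ of Grothendieck's period conjecture for an elliptic curve.

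\begin{conj}
Let $x\in\Q\setminus\{0,1\}$, and suppose that the curve $v^2=u(u-1)(u-x)$ does not have complex multiplication. Then no nonzero $P\in\Q[Y_1,Y_2]$ satisfies
$$
P\bigg(\sum_{k=0}^{p-1}{2k\choose k}^2\frac{x^k}{16^k},\ \sum_{k=0}^{p-1}k{2k\choose k}^2\frac{x^k}{16^k}\bigg)\equiv0\pmod p
$$
for all sufficiently large primes $p$.
\end{conj}

\end{document}
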